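\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Invariance of the Alishahi--Dowlin homology]
{A short proof of invariance for the Alishahi--Dowlin link homology}
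\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Dowlin assigned to a plat diagram $D$ a filtered complex
$C_{1\pm1}(D)$ whose $E_2$ page is Khovanov homology and whose total homology is
a link invariant. We give a short proof of both statements. The module at each
vertex of their cube turns out to be a module of functions on a finite set of
colorings, generated by explicit monomials. In this model one edge map is
restriction and the other is multiplication by a linear form. Invariance then
follows from a count of dimensions and the splitting of a bigon.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the main theorem of Alishahi and Dowlin
\cite{AD}. Their work was prompted by Rasmussen's conjecture \cite{Ras} relating
Khovanov homology \cite{Kh} to knot Floer homology. To a plat diagram $D$ of an
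oriented link $L$ they assign a cube of resolutions $C_{1\pm1}(D)$ over $\QQ$,
with a differential $d_0$ at the vertices and a differential $d_1$ along the
edges.

\begin{definition}
The $E_2$ page of the cube filtration and the total homology are
\[
H_{1+1}(D)=H_*\bigl(H_*(C_{1\pm1}(D),d_0),d_1^*\bigr),\qquad
H_{1-1}(D)=H_*(C_{1\pm1}(D),d_0+d_1).
\]
\end{definition}

\noindent The main result of \cite{AD} has two parts, and we prove both.

\begin{theorem}\label{thm:Kh}
There is a bigraded isomorphism $H_{1+1}(D)\cong Kh(L;\QQ)$.
\end{theorem}

\begin{theorem}\label{thm:inv}
Up to isomorphism, the $\delta$-graded vector space $H_{1-1}(D)$ depends only on
the oriented link $L$.
\end{theorem}

At a complete resolution $S$ the complex is $\M(S)\otimes\K$, where $\K$ is a
Koszul matrix factorization. The difficulty lies in the module $\M(S)$. It has a
generator $x_Z$ for each system $Z$ of disjoint paths in $S$, and the variable of
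an edge acts by pushing a path across a disc. Our main observation is that $x_Z$
can be replaced by a monomial. Let $\mu(Z)$ be the product of the variables of
the left outgoing edges at those vertices which $Z$ leaves to the right. We show
that
\[
x_Z\longmapsto\mu(Z)
\]
embeds $\M(S)$ in the ring of functions on a finite set of colorings of $S$
(Theorem~\ref{thm:model}). All the maps that we need become operations on
polynomials.

This removes most of the original argument. We need neither the analysis of
overlapping discs, nor the strands algebra with its bimodules and gluing
theorems. The dimension of the homology at a vertex is counted directly, without
the composition product or $\mathfrak{sl}_2$ homology. The complementary summands
in the two MOY~III moves are never computed or compared. Finally, the proof of
Theorem~\ref{thm:inv} does not use Khovanov homology: each plat move is a short
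calculation with words. We quote two outside results, both stated in
Section~\ref{sec:back}. They are Birman's theorem on plats and, for
Theorem~\ref{thm:Kh} only, the presentation of the Temperley--Lieb monoid.

\subsection*{Earlier work}
We keep several ideas from \cite{AD}, and prove them afresh: the filtration by
cycles, the MOY~II and~III maps, the use of dimensions to see that the latter is
a quasi-isomorphism, and the recognition of the Khovanov edge maps from their
composite. Evaluation on colorings is the familiar localization of
Bott--Samelson bimodules (see \cite{EW}), and Robert and Wagner \cite{RW} use it
for a different cube of resolutions. The cancellations in Section~\ref{sec:inv}
follow the pattern of \cite{BN,KR}.

The sequel \cite{AD2} compares the bimodules of \cite{AD} with those of
Ozsv\'ath and Szab\'o, and quotes the two theorems above. Dowlin \cite{Dow}
proved Rasmussen's conjecture with another complex, and Tripp and Winkeler
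\cite{TW} showed that the higher pages of its spectral sequence are invariants.
We do not use these papers.

\section{Background: plats and Khovanov homology}\label{sec:back}

\subsection{Words and Their Closures}
A \emph{word} on $2n$ strands is a word in the letters $\sigma_i^{\pm1}$ and
$\X_i$, where $1\le i<2n$. We draw it from bottom to top and orient all edges
upwards. The letter $\sigma_i$ is a positive crossing of strands $i$ and $i+1$,
and $\X_i$ is a $4$-valent vertex on these strands. We always close a word with
$n$ cups and $n$ caps, regarded as bivalent vertices. A plat diagram is the
closure of a braid word.

\begin{theorem}[Birman \cite{Bir}; for links see {\cite[Lemma 5.2]{Big}}]
\label{thm:Birman}
Two braids have isotopic plat closures if and only if they are related by a
sequence of moves $b\leftrightarrow bh$ and $b\leftrightarrow hb$ in $Br_{2n}$,
where $h$ is one of
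\[
\sigma_1,\qquad \sigma_2\sigma_1^2\sigma_2,\qquad
\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}\quad(1\le k<n),
\]
and stabilizations $Br_{2n}\ni b\leftrightarrow b\sigma_{2n}\in Br_{2n+2}$.
\end{theorem}

A word $S$ in the $\X_i$ alone is \emph{singular}, and $|S|$ is its length. The
ring $R(S)$ is the polynomial ring over $\QQ$ with a variable $U_e$ for each edge
$e$. When a $4$-valent vertex is being discussed, $U_1,U_2$ denote its left and
right incoming variables, and $U_3,U_4$ its left and right outgoing variables. A
\emph{level} is a horizontal line between the cups and the caps which avoids the
vertices. It meets edges in \emph{positions} $1,\dots,2n$, whose variables we
call $u_1,\dots,u_{2n}$. Left and right always refer to the page.

A \emph{pair} consists of the two edges entering a vertex or the two edges
leaving a vertex. Joining the two edges of every pair gives the unoriented
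smoothing $\sm(S)$, a union of $c(S)$ circles. If we omit the cups and caps and
discard closed circles, we get instead a matching of the $4n$ endpoints.

\begin{theorem}[see {\cite[Theorem 2.2]{East}}]\label{thm:TL}
Singular words with the same matching are related by the moves
$\X_i\X_i\leftrightarrow\X_i$, $\X_i\X_j\X_i\leftrightarrow\X_i$ for $|i-j|=1$,
and $\X_i\X_j\leftrightarrow\X_j\X_i$ for $|i-j|>1$.
\end{theorem}

\subsection{The Khovanov Complex}
The $0$- and $1$-resolutions of $\sigma_i$ are $1$ and $\X_i$, and those of
$\sigma_i^{-1}$ are $\X_i$ and $1$. A word $W$ with $N$ crossings thus has a
singular resolution $W_\epsilon$ for each $\epsilon\in\{0,1\}^N$. We write
$|\epsilon|=\sum\epsilon_l$. For singular $S$ put
\[
A(S)=R(S)\big/\bigl(U_e+U_{e'},\ U_eU_{e'}\ :\ \{e,e'\}\text{ a pair}\bigr).
\]
If $e$ is in position $j$, then $X=(-1)^jU_e\in A(S)$ depends only on the circle
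containing $e$, and $A(S)\cong(\QQ[X]/X^2)^{\otimes c(S)}$.

The Khovanov complex of $D$ is the cube $\bigoplus_\epsilon A(D_\epsilon)$ with
the usual signs. Its edge maps are linear over the edge variables of $D$. A merge
sends $1$ to $1$, and a split sends $1$ to $X+X'$, the sum of the variables of
the two new circles. The element $1\in A(D_\epsilon)$ has homological grading
$|\epsilon|-n_-$ and quantum grading $c(D_\epsilon)+|\epsilon|+n_+-2n_-$. Here
$n_\pm$ count the positive and negative crossings for the orientation of $L$.

\section{The complex $C_{1\pm1}$ and its description by colorings}

The first two subsections recall the definitions of \cite{AD}. That they produce
well-defined maps and a graded complex will follow from Theorem~\ref{thm:model}.

\subsection{Cycles and Pushes}
Let $S$ be singular. A \emph{cycle} is a set of vertex-disjoint upward paths
$p_1,\dots,p_n$, with $p_k$ running from the $k$th cup to the $k$th cap. Fix a
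level. A \emph{lower half-cycle} is a set of $n$ vertex-disjoint upward paths
from the cups to the level, and an \emph{upper half-cycle} is such a set from the
level to the caps.

Let $Y=(p_1,\dots,p_n)$ be a half-cycle of either kind. Let $j_1<\dots<j_n$ be
the positions it occupies on the level, and put $j_{n+1}=2n+1$. For $j=j_k$ we
define the \emph{push} $\rho_jY$. Start in position $j+1$ and walk away from the
level, taking the left edge at every vertex, until the walk first touches $Y$.
\begin{itemize}
\item If $j=2n$, or if the walk stops on $p_{k+1}$, the push \emph{fails} and
$\rho_jY=0$.
\item Otherwise the walk stops at a vertex $v_0$ of $p_k$, and
$\rho_jY=\kappa Y'$. Here $Y'$ is obtained by substituting the walk for the part
of $p_k$ between the level and $v_0$. To get the monomial $\kappa$, follow $p_k$
away from the level. Each time it takes the right edge at a vertex before $v_0$,
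multiply by the variable of the left edge that it did not take.
\end{itemize}

\begin{definition}\label{def:M}
The $R(S)$-module $\M(S)$ has a generator $x_Z$ for each cycle $Z$. If a level
cuts $Z$ into halves $Y^-$ and $Y^+$, we write $x_Z=[Y^-,Y^+]$, and we extend the
bracket bilinearly. The relations are as follows. At each $4$-valent vertex $v$
the element $L_v=U_1+U_2-U_3-U_4$ kills $x_Z$, and so does
$Q_v=U_1U_2-U_3U_4$ if $v\notin Z$. For each level and each occupied position
$j$,
\begin{equation}\label{eq:push}
u_j\,[Y^-,Y^+]=[\rho_jY^-,\rho_jY^+].
\end{equation}
\end{definition}

\subsection{The Differentials and the Gradings}
Let $S'$ be obtained from $S$ by inserting $\X_i$ at some level. Then
$R(S)=R(S')/(U_1-U_3,U_2-U_4)$. Write $[Y^-,Y^+]'$ for the generator of $\M(S')$
whose cycle is $Y^-$ below the new letter and $Y^+$ above it. The symbol is zero
if two paths would pass through the new vertex. The \emph{edge maps}
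$d^-\colon\M(S')\to\M(S)$ and $d^+\colon\M(S)\to\M(S')$ are $R(S')$-linear, with
\begin{align}
d^-[Y^-,Y^+]'&=\begin{cases}
[Y^-,Y^+]&\text{if neither half occupies $i+1$,}\\
{}[Y^-,\rho_iY^+]&\text{if only $Y^-$ does,}\\
{}[\rho_iY^-,Y^+]&\text{if only $Y^+$ does,}\\
u_i[Y^-,Y^+]&\text{if both do,}
\end{cases}\label{eq:dminus}\\
d^+[Y^-,Y^+]&=\begin{cases}
(U_3-U_2)[Y^-,Y^+]'&\text{if $i+1$ is unoccupied,}\\
{}[Y^-,Y^+]'-[\rho_{i+1}Y^-,\rho_{i+1}Y^+]'&\text{otherwise.}
\end{cases}\label{eq:dplus}
\end{align}

\begin{remark}
Here is the dictionary with \cite{AD}. The two walks in \eqref{eq:push} form the
right boundary of the smallest disc $D(Z,e)$ of \cite[\S3.2]{AD}, and the two
monomials $\kappa$ are the products over its edge sets $I(D)$ and $O(D)$. One of
the pushes fails exactly when the disc does not exist or touches another path. In
\cite{AD} these rules define an action on a direct sum $\bigoplus_ZR_Z$, and the
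$L_v$ are divided out afterwards. This gives the module above, since
\eqref{eq:push} rewrites every element as a sum of terms $fx_Z$ in which $f$
involves no edge of $Z$.

Formulas \eqref{eq:dminus} and \eqref{eq:dplus} are those of \cite[\S4.2]{AD}.
The algebra elements $R_j$ and $L_j$ which appear there act on the lower and the
upper half, respectively, by $\rho_j$. Some of the printed local relations in
\cite[\S4.1]{AD} omit or misprint the coefficient $\kappa$. We follow the rule as
it is written in \cite[\S7]{AD}, which agrees with \cite[\S3.2]{AD}.
\end{remark}

Let $a_k$ and $b_k$ be the sums of the two variables at the $k$th cup and at the
$k$th cap. With $R=R(S)$, let $\K$ be the $\ZZ/2$-graded tensor product
\[
\K=\bigotimes_{k=1}^n\Bigl(R\xrightarrow{\,b_k-a_k\,}R
\xrightarrow{\,b_k+a_k\,}R\Bigr)
\]
of matrix factorizations. Its differential $d_0$ has square
$\sum_k(b_k^2-a_k^2)$. For any word $W$ put
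\[
C_{1\pm1}(W)=\bigoplus_\epsilon\M(W_\epsilon)\otimes\K .
\]
The differential is $d_0+d_1$, where $d_1$ is the sum of the edge maps, with the
usual signs for a cube and for a tensor product.

Each variable has degree $-2$. Given a cycle $Z$, let $T_{ab}$ be the number of
$4$-valent vertices at which $Z$ uses the edges $U_a$ and $U_b$, and let
$T_\emptyset$ be the number that it misses. Let $r_-$ and $r_+$ be the numbers of
cups and of caps at which it uses the right edge. Then
\[
\deg x_Z=T_{13}-T_{24}+T_\emptyset+n-r_--r_+ ,
\]
and the generators of $\K$ have degree $0$. For a diagram of an oriented link,
the homological grading is $|\epsilon|-n_-$, and
\[
\mathfrak{gr}_q=\deg+|\epsilon|+n_+-2n_-,\qquad
\mathfrak{gr}_\delta=\deg-|\epsilon|+n_+ .
\]

\subsection{Colorings and Weights}

\begin{definition}
A \emph{coloring} of a singular word $S$ labels each edge by one of
$0,t_1,\dots,t_n$, subject to three conditions. The labels at the $k$th cup are
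$0$ and $t_k$, in either order. At a $4$-valent vertex the outgoing labels are
the incoming ones, in either order. Each cap has exactly one label $0$.

Let $\F(S)$ be the ring of functions from the set of colorings to
$\QQ[t_1,\dots,t_n]$. Substituting labels for variables gives a homomorphism
$R(S)\to\F(S)$, which kills every $L_v$ and $Q_v$.
\end{definition}

A coloring has $n$ zeros on every level. The $k$th zero from the left traces out
a path $\gamma_k$ from the $k$th cup to the $k$th cap. These paths may share
vertices.

\begin{definition}
The \emph{weight} $\mu(p)$ of an upward path $p$ is the product of the left
outgoing variables at the vertices, cups included, which $p$ leaves by the right
edge. The weight of a cycle or half-cycle is the product of the weights of its
paths. We extend $\mu$ linearly over $R(S)$.
\end{definition}

The weights are chosen so that a path of nonzero weight traps the zeros:
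\begin{equation}\label{eq:trap}
\parbox{0.8\textwidth}{\itshape If $\mu(p)\ne0$ at a coloring, and $\gamma_k$
touches $p$ or lies to its right at some height, then $\gamma_k$ stays weakly to
the right of $p$ from there on.}
\end{equation}
Indeed, to escape, $\gamma_k$ would have to leave a common vertex by the left
edge while $p$ leaves by the right edge. This would put a factor $0$ into
$\mu(p)$.

\begin{lemma}\label{lem:push}
Fix a coloring and a level, and let $g$ be the position of $\gamma_k$ on that
level. The following hold at this coloring.
\begin{enumerate}
\item[(a)] For a lower half-cycle $Y$, we have $\mu(Y)=0$ if $g<j_k$, and
$\mu(\rho_{j_k}Y)=u_{j_k}\mu(Y)$ if $g<j_{k+1}$.
\item[(b)] For an upper half-cycle $Y$, we have $\mu(Y)=0$ if $g\ge j_{k+1}$,
and $\mu(\rho_{j_k}Y)=\mu(Y)$ if $g>j_k$.
\item[(c)] If $\gamma_k$ touches $\gamma_{k+1}$, then $\mu(Z)=0$ for every cycle
$Z$.
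\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a cycle or half-cycle has nonzero weight. If it starts at the cups,
then \eqref{eq:trap} keeps each $\gamma_l$ weakly to the right of $p_l$. If it
ends at the caps, then $\gamma_l$ is strictly to the left of $p_{l+1}$, since
otherwise it could not reach the $l$th cap. This proves (c) and the first claims
of (a) and (b).

For the second claims put $j=j_k$. Suppose that the push fails but the right side
is nonzero. Then $\mu(Y)\ne0$ and $g>j$; in (a) this follows from the first claim
and $u_j\ne0$. So $j<2n$, and the walk reaches $p_{k+1}$. The walk starts weakly
to the left of $\gamma_k$, and stays so because it always takes the left edge.
Hence $\gamma_k$ is trapped by $p_{k+1}$. In (a) this contradicts $g<j_{k+1}$,
and in (b) it keeps $\gamma_k$ from its cap.

Now suppose that the push replaces $p=p_k$ by $p'$. In (b), $p'$ takes only left
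edges before $v_0$, so $\mu(p)=\kappa\mu(p')$ by the definition of $\kappa$.

In (a), we move a level upwards from $v_0$. Let $\Pi$ be the product of the
variables on it from $p$ inclusive to $p'$ exclusive. We claim that
\[
\Pi\,\mu(p)=\kappa\,\mu(p'),
\]
where only vertices below the moving level are counted in $\mu$ and $\kappa$.
This holds just above $v_0$, where $\Pi$ is the left outgoing variable of $v_0$.
A vertex on neither path changes nothing, because $U_1U_2=U_3U_4$. A vertex of
$p'$ is entered by its left edge. If $p'$ leaves it by the right edge, then $\Pi$
and $\mu(p')$ both gain $U_3$, and otherwise nothing changes. At a vertex of $p$,
first multiply both sides by $U_1$ if $p$ enters by the right edge; this is the
new factor of $\kappa$. The left side now contains $U_1U_2=U_3U_4$. The factor
$U_4$ goes into the new $\Pi$, and $U_3$ goes into $\Pi$ or $\mu(p)$ according as
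$p$ leaves by the left or the right edge. This proves the claim. On the original
level $\Pi=u_j$.
\end{proof}

\begin{corollary}\label{cor:push}
Let $Y^-$ and $Y^+$ be a lower and an upper half-cycle on the same level. Suppose
that their $k$th paths are in positions $j$ and $j'$, and that their other
positions agree. Then in $\F(S)$:
\begin{enumerate}
\item $\mu(\rho_jY^-)\,\mu(Y^+)=u_j\,\mu(Y^-)\mu(Y^+)$;
\item $\mu(Y^-)\,\mu(\rho_{j'}Y^+)=\mu(Y^-)\mu(Y^+)$ if $j'<j$;
\item $\mu(\rho_jY^-)\,\mu(\rho_jY^+)=u_j\,\mu(Y^-)\mu(Y^+)$ if $j'=j$.
\end{enumerate}
Part \textup{(3)} also holds if $Y^-$ ends just below a letter $\X_{j-1}$ and
$Y^+$ starts just above it, with $u_j$ taken on the lower level.
\end{corollary}

\begin{proof}
Evaluate at a coloring and use Lemma~\ref{lem:push}. In (1), either (a) applies,
or $g\ge j_{k+1}$ and $\mu(Y^+)=0$. In (2), either (b) applies, or $g<j$ and
$\mu(Y^-)=0$. In (3), both sides vanish by (a) if $g\le j$, as $u_j=0$ when
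$g=j$. Both sides vanish by (b) if $g\ge j_{k+1}$. In between, both push formulas
apply. A letter $\X_{j-1}$ does not change which of these three cases occurs.
\end{proof}

\subsection{The Embedding}
Let $Z$ be a cycle. The edges outside $Z$, joined up at the vertices of $Z$, form
an open singular braid $T=S-Z$ on $n$ strands. Its vertices are those missed by
$Z$. Let
\[
B(T)=R(T)/(L_v,Q_v: v\in T).
\]
If $T'$ is obtained by removing the highest vertex $v$ of $T$, then eliminating
$U_4$ gives
\begin{equation}\label{eq:B}
B(T)=B(T')[U_3]/(Q_v),\qquad Q_v=(U_3-U_1)(U_3-U_2).
\end{equation}

\begin{theorem}\label{thm:model}
Let $S$ be a singular word.
\begin{enumerate}
\item[(a)] The assignment $x_Z\mapsto\mu(Z)$ embeds the $R(S)$-module $\M(S)$ in
$\F(S)$.
\item[(b)] $\M(S)$ has a filtration with one quotient $B(S-Z)$ for each cycle
$Z$.
\item[(c)] If an element is represented by a polynomial $f$, then $d^-f=f$ and
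$d^+f=(U_3-U_2)f$.
\item[(d)] If $f$ is homogeneous of polynomial degree $m$, the element has degree
$n+|S|-2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map in (a) is well defined by Corollary~\ref{cor:push}(3). List the cycles as
$Z_1,Z_2,\dots$, so that a cycle comes after all the others lying weakly to its
left. Let $F_a$ be the submodule generated by the $x_{Z_b}$ with $b\ge a$, and
put $Z=Z_a$ and $T=S-Z$. Pushes move cycles to the right, so multiplication by
$x_Z$ gives a surjection $B(T)\to F_a/F_{a+1}$.

Consider the colorings whose zero edges are exactly those of $Z$. On them
$\mu(Z_b)=0$ for $b>a$, by \eqref{eq:trap}. On the other hand $\mu(Z)$ is nowhere
zero there, since it involves no edge of $Z$. These colorings are all the ways of
carrying the labels $t_1,\dots,t_n$ up through $T$. An element of $B(T)$ which
vanishes on all of them is zero. This is clear if $T$ has no vertex. Otherwise,
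write the element as $f+U_3g$ with $f,g\in B(T')$. Each labeling of $T'$ has two
extensions, with different values of $U_3$, so $f=g=0$ by induction. Thus
$B(T)\cong F_a/F_{a+1}$, and evaluation at these colorings is injective on
$F_a/F_{a+1}$. This proves (a) and (b).

For (c), identify the colorings of $S$ with the colorings of $S'$ having
$U_3=U_1$. All other colorings of $S'$ have $U_3=U_2$. So the formulas in (c)
give well-defined $R(S')$-linear maps on functions: restriction, and extension by
zero followed by multiplication by $U_3-U_2$. We compare them with $d^\pm$ on
generators. The weight of a cycle $[Y^-,Y^+]'$ is $\mu(Y^-)\mu(Y^+)$, times $U_3$
if $Y^+$ occupies $i+1$. Hence \eqref{eq:dminus} is restriction, by
Corollary~\ref{cor:push}(1) and (2), and the first line of \eqref{eq:dplus} is as
claimed.

In the second line of \eqref{eq:dplus}, the subtracted term has weight
$U_2\,\mu(Y^-)\mu(Y^+)$ by Corollary~\ref{cor:push}(3). The other term has weight
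$U_3\,\mu(Y^-)\mu(Y^+)$, provided that this product vanishes when $j_k=i$ and
$j_{k+1}=i+1$ for some $k$. It does: if $U_3\,\mu(Y^-)\ne0$, then $\gamma_k$ has
position at least $i$ below the vertex and at least $i+1$ above it, so
$\mu(Y^+)=0$.

For (d), note that $\mu(Z)$ has $T_{14}+T_{24}+r_-$ factors, and that the total
displacement of the paths is $T_{14}-T_{23}=r_+-r_-$.
\end{proof}

From now on we regard $\M(S)$ as a submodule of $\F(S)$, and pushes play no
further part. Edge maps at different crossings commute by (c), and they have
degree $-1$ by (d). At every coloring both $(a_k)$ and $(b_k)$ are permutations
of $(t_k)$, so $d_0^2=0$. Hence $C_{1\pm1}(W)$ is a complex. We also have
\begin{equation}\label{eq:comp}
d^+d^-=U_3-U_2,\qquad d^-d^+=U_3-U_2 .
\end{equation}

\begin{example}
Let $n=2$ and $S=\X_2$. There are three cycles, in positions $\{1,3\}$, $\{1,4\}$
and $\{2,4\}$. Their weights are $U_3$, $U_2$ and $u_1U_2$. The map $d^+$ from
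the empty word sends $1$ to the difference of the first two.
\end{example}

\section{The homology of a complete resolution}

For a singular word $S$, write $H(S)$ for the homology of $\M(S)\otimes\K$. We
first find its dimension and establish the MOY relations. This is all that
Theorem~\ref{thm:inv} requires. We then find the module structure and prove
Theorem~\ref{thm:Kh}.

\subsection{The Dimension}

\begin{lemma}\label{lem:dim}
$\dim H(S)=2^{c(S)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:model}(b), the complex is filtered with quotients
$B(T)\otimes\K$, where $T=S-Z$. In $B(T)$, the $a_k$ and $b_k$ are the bottom and
top variables of $T$.

If $T$ has no vertex, then $B(T)=\QQ[a_1,\dots,a_n]$ and $b_k=a_k$. We get the
Koszul complex of $2a_1,\dots,2a_n$. Its homology is $\QQ$, in a $\ZZ/2$-grading
independent of $Z$.

If $T$ has a vertex, the quotient is acyclic, by an argument going back to
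Eisenbud \cite{Eis}. In the notation of \eqref{eq:B}, lift $d_0$ to
$B(T')[U_3]\otimes\K$. The sum of the squares of the variables on a level is
preserved at each vertex of $T'$, so
\[
d_0^2=U_3^2+U_4^2-U_1^2-U_2^2=2Q_v .
\]
Since $Q_v$ is monic in $U_3$, it is not a zero divisor. If $\xi$ is closed
modulo $Q_v$, say $d_0\xi=2Q_v\eta$, then applying $d_0$ and cancelling $2Q_v$
gives $\xi=d_0\eta$.

The connecting maps of the filtration change the $\ZZ/2$-grading, so they vanish.
Thus $\dim H(S)$ is the number of cycles passing through every vertex. Such a
cycle is the same as a set of edges containing exactly one edge of every pair.
This is a choice of alternate edges on each circle of $\sm(S)$. Every circle has
an even number of edges, so it allows two choices.
\end{proof}

\subsection{The MOY Relations}

\begin{lemma}[MOY 0]\label{lem:0}
Let $\mathcal U$ be the empty word on two strands. Then
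$H(\mathcal U)\cong A(\mathcal U)$, with $1$ in degree $1$. Adding two strands on
the right of a word $W$ replaces $C_{1\pm1}(W)$ by
$C_{1\pm1}(W)\otimes_\QQ C_{1\pm1}(\mathcal U)$.
\end{lemma}

\begin{proof}
We have $\M(\mathcal U)=\QQ[u_1,u_2]/(u_1u_2)$. The two components of $d_0$ are
zero and the injective map $2(u_1+u_2)$. A coloring or cycle of a disjoint union
is a pair of colorings or cycles, and the weights multiply.
\end{proof}

By \emph{inserting a bigon} we mean one of the moves
\[
W_1\X_iW_2\to W_1\X_i\X_iW_2,\qquad
W\to\X_iW\ \ (i\text{ odd}),\qquad W\to W\X_i\ \ (i\text{ odd}).
\]
Each replaces a vertex $v$ by two vertices joined by two new edges. Let $U$ and
$U'$ be the variables of the left and the right new edge. Let $s_1$ and $s_2$ be
the sum and the product of the variables of a pair at $v$. As functions,
$U+U'=s_1$ and $UU'=s_2$.

\begin{lemma}[MOY II]\label{lem:II}
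Let $S'$ be obtained from $S$ by inserting a bigon. The inclusion
$R(S)\subset R(S')$ induces an injection $\iota\colon\M(S)\to\M(S')$ of degree
$1$, and
\[
\M(S')=\iota\M(S)\oplus U\,\iota\M(S).
\]
Define $\partial(\iota f+U\iota g)=g$. For the first of the three moves, the edge
maps at either vertex of the bigon satisfy
\[
d^-\iota=\id,\qquad\partial d^+=\id .
\]
\end{lemma}

\begin{proof}
Forgetting the two new labels is a surjection on colorings, and $\iota$ is the
pullback. A cycle $Z$ missing $v$ has one lift to $S'$, of weight $\mu(Z)$. A
cycle through $v$ has two lifts, of weights $\mu(Z)$ and $U\mu(Z)$. As
$U'=s_1-U$ and $U^2=s_1U-s_2$, we get $\M(S')=\iota\M(S)+U\iota\M(S)$.

Suppose that $\iota f+U\iota g=0$, and fix a coloring of $S$. If the two labels
at $v$ differ, the coloring has two lifts with different values of $U$, so $f$
and $g$ vanish on it. Otherwise both labels are $0$, and $f$ and $g$ vanish by
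Lemma~\ref{lem:push}(c). So the sum is direct.

The identity $d^-\iota=\id$ is clear from Theorem~\ref{thm:model}(c). With
$U_1,\dots,U_4$ the variables at $v$, the map $d^+$ is $(U-U_2)\iota$ at the
lower vertex and $(U_3-U')\iota=(U-U_4)\iota$ at the upper one.
\end{proof}

By Theorem~\ref{thm:model}(c), $\iota$ and multiplication by $U$ commute with the
edge maps at the crossings of $W_1$, $W_2$ or $W$. They also commute with $d_0$.
So Lemma~\ref{lem:II} holds for the complexes of arbitrary words, and $\iota$ and
$\partial$ are chain maps.

\begin{lemma}[MOY III]\label{lem:III}
For $|i-j|=1$, the composite
\[
\alpha\colon C_{1\pm1}(W_1\X_iW_2)\xrightarrow{\ \iota\ }
C_{1\pm1}(W_1\X_i\X_iW_2)\xrightarrow{\ d^+\ }C_{1\pm1}(W_1\X_i\X_j\X_iW_2)
\]
is a quasi-isomorphism of degree $0$, and $\beta=\partial d^-$ satisfies
$\beta\alpha=-\id$.
\end{lemma}

\begin{proof}
Let $y$ be the variable next to the bigon on the side where $\X_j$ is inserted.
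By \eqref{eq:comp}, $d^-d^+$ is multiplication by $y-U$ if $j=i-1$, and by
$U'-y=s_1-y-U$ if $j=i+1$. In both cases $\beta\alpha=-\id$. So at each vertex of
the cube $\alpha$ is injective on $d_0$-homology. The move does not change the
number of circles, so $\alpha$ is bijective there by Lemma~\ref{lem:dim}. The
cube filtration is finite, so $\alpha$ is a quasi-isomorphism.
\end{proof}

\subsection{The Module Structure}

\begin{theorem}\label{thm:module}
As a graded $R(S)$-module, $H(S)$ is isomorphic to $A(S)$, with $1$ in degree
$c(S)$.
\end{theorem}

\begin{proof}
This holds for the empty word by Lemma~\ref{lem:0}. Let
$\mathsf E=\X_1\X_3\cdots\X_{2n-1}$. Inserting bigons turns the empty word into
$\mathsf E$, and turns $S$ into $\mathsf ES\mathsf E$. These two words have the
same matching. Commuting distant letters does not change the graph. By
Theorem~\ref{thm:TL}, it is enough to show that the statements for $S$ and $S'$
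are equivalent in the following two cases.

Suppose that $S'$ is obtained from $S$ by inserting a bigon. By
Lemma~\ref{lem:II}, $H(S')=H(S)\oplus UH(S)$. Either statement forces $s_1$ and
$s_2$ to act as zero, so that $H(S')=H(S)\otimes\QQ[U]/U^2$ with $U'=-U$. Also
$A(S')=A(S)\otimes\QQ[U]/U^2$ and $c(S')=c(S)+1$. The statement for $S$ therefore
implies that for $S'$, and reduction modulo $U$ gives the converse.

Suppose that $S'$ is obtained from $S$ by $\X_i\to\X_i\X_j\X_i$, and use the
notation of Lemma~\ref{lem:III}. Let $V'$ be the side of the bigon next to $y$,
and $V$ the other side. The vertex $\X_j$ cuts each of $y$ and $V'$ into two
edges. Since $d^+$ is $R(S')$-linear, the two halves act in the same way on
$H(S')=\alpha H(S)$. Moreover
\[
\beta\,(V-y)\,\alpha=\pm\partial\,(V-y)(V'-y)\,\iota
=\pm(s_2-s_1y+y^2)\,\partial\iota=0 .
\]
So $V$ acts on $H(S')$ as $y$, and $V'$ acts as $s_1-y$. These substitutions
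define a surjection $\phi\colon R(S')\to R(S)$, and $H(S')$ is $H(S)$ with
$R(S')$ acting through $\phi$. Now $\phi$ sends each pair to a pair or to
$\{y,s_1-y\}$, so it induces a surjection $A(S')\to A(S)$. This is an isomorphism
because $c(S')=c(S)$. The two statements are again equivalent.
\end{proof}

\subsection{The $E_2$ Page and Khovanov Homology}

\begin{proof}[Proof of Theorem~\ref{thm:Kh}]
By Theorem~\ref{thm:module}, the $d_0$-homology of $C_{1\pm1}(D)$ is
$\bigoplus_\epsilon A(D_\epsilon)$, with the Khovanov bigrading. Consider two
adjacent resolutions, with $c+1$ and $c$ circles. The maps $d^\pm$ induce a map
$m$ from the first to the second and a map $\Delta$ back. Both are linear over
the edge variables and have degree $-1$. Hence $m(1)=r$ for some $r\in\QQ$. The
edges $U_2$ and $U_3$ lie on the two circles being merged, in adjacent positions.
So \eqref{eq:comp} gives $\Delta m(1)=\pm(X+X')$. It follows that $r\ne0$ and
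$\Delta(1)=\pm r^{-1}(X+X')$.

Thus each edge map is a nonzero multiple of Khovanov's. Before signs are added,
the squares commute in both cubes, and over $\QQ$ a composite of two Khovanov edge
maps is never zero. The multiples therefore form a $\QQ^\times$-valued
$1$-cocycle on the cube. It is a coboundary, so rescaling the vertices identifies
the two complexes.
\end{proof}

\section{Invariance of the total homology}\label{sec:inv}

For a word $W$ with $N$ crossings, grade $C_{1\pm1}(W)$ by
$\deg-|\epsilon|+N/2$. Let $P(W)\in\ZZ[z^{\pm1/2}]$ be the graded dimension of
its total homology, which is finite by Lemma~\ref{lem:dim}. For a diagram $D$ of
writhe $w=n_+-n_-$, the $\delta$-graded dimension of $H_{1-1}(D)$ is
$z^{w/2}P(D)$. We must show that this polynomial is a link invariant. By
Lemma~\ref{lem:II},
\begin{equation}\label{eq:cap}
P(W\X_i)=P(\X_iW)=(z+z^{-1})P(W)\qquad\text{for odd }i.
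\end{equation}

\subsection{Twists and Reidemeister II and III}
Write $V\approx\lambda V'$ if $P(W_1VW_2)=\lambda P(W_1V'W_2)$ for all words
$W_1$ and $W_2$. Letters whose indices differ by more than $1$ commute up to
$\approx$, since exchanging them does not change the graph.

\begin{lemma}\label{lem:local}
For $|i-j|=1$ the following relations hold, as do the relations obtained by
reading the words backwards:
\[
\begin{array}{lll}
\textup{(a)}\ \ \X_i\X_j\X_i\approx\X_i,\quad&
\textup{(b)}\ \ \sigma_i\X_i\approx z^{1/2}\X_i,\quad&
\textup{(c)}\ \ \sigma_i\sigma_i^{-1}\approx1,\\[3pt]
\textup{(d)}\ \ \sigma_i\sigma_j\X_i\approx\X_j\X_i,\quad&
\textup{(e)}\ \ \sigma_i\sigma_j\sigma_i\approx\sigma_j\sigma_i\sigma_j.&
\end{array}
\]
\end{lemma}

\begin{proof}
Fix $W_1$ and $W_2$, and write $\br V=C_{1\pm1}(W_1VW_2)$. This is the total
complex of the cube of complexes $\br{V_\epsilon}$. Part (a) is
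Lemma~\ref{lem:III}.

For (b), $\br{\sigma_i\X_i}$ is the cone of $d^+\colon\br{\X_i}\to\br{\X_i\X_i}$.
Its quotient by the subcomplex $\iota\br{\X_i}$ is the cone of
$\partial d^+=\id$, which is acyclic. The subcomplex is a copy of $\br{\X_i}$
with grading shifted by $1-1+\frac12$.

For (c) and (d), the complexes are the squares
\[
\begin{array}{ccc}
\br{\X_i}&\xrightarrow{\ d^+\ }&\br{\X_i\X_i}\\[2pt]
\big\downarrow&&\big\downarrow\mathrlap{\scriptstyle d^-}\\[2pt]
\br{1}&\longrightarrow&\br{\X_i}
\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}
\br{\X_i}&\xrightarrow{\ d^+\ }&\br{\X_i\X_i}\\[2pt]
\big\downarrow&&\big\downarrow\mathrlap{\scriptstyle d^+}\\[2pt]
\br{\X_j\X_i}&\longrightarrow&\br{\X_i\X_j\X_i}.
\end{array}
\]
In each, $\iota\br{\X_i}$ and the bottom row form a subcomplex whose quotient is
acyclic, as in (b). The right column of this subcomplex is the cone of
$d^-\iota=\id$ or of $d^+\iota=\alpha$, so it is acyclic too. Dividing by it
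leaves the lower left corner, with grading shift $-1+\frac22=0$.

For (e), the complex $\br{\sigma_i\sigma_j\sigma_i}$ is
\[
\br1\to\br{\X_i}\oplus\br{\X_j}\oplus\br{\X_i}\to
\br{\X_i\X_j}\oplus\br{\X_i\X_i}\oplus\br{\X_j\X_i}\to\br{\X_i\X_j\X_i}.
\]
Divide by the acyclic subcomplex $\iota\br{\X_i}\to\br{\X_i\X_j\X_i}$. Then
$\partial$ identifies what remains of $\br{\X_i\X_i}$ with $\br{\X_i}$, and the
map into this summand is $(f,g,h)\mapsto h-f$. Dropping the summand and imposing
$h=f$ gives a subcomplex with acyclic quotient, namely
\[
\br1\xrightarrow{\left(\begin{smallmatrix}d^+\\d^+\end{smallmatrix}\right)}
\br{\X_i}\oplus\br{\X_j}
\xrightarrow{\left(\begin{smallmatrix}-d^+&d^+\\d^+&-d^+\end{smallmatrix}\right)}
\br{\X_i\X_j}\oplus\br{\X_j\X_i}.
\]
This graded complex is symmetric in $i$ and $j$.

The reversed relations have the same proofs, because Lemma~\ref{lem:II} applies to
both vertices of the bigon.
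\end{proof}

\subsection{Cups, Caps and Stabilization}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Lemma~\ref{lem:local}(c) and (e), $P(b)$ depends only on the braid $b$. So
does the writhe, once the closure is oriented. We check the moves of
Theorem~\ref{thm:Birman}, carrying the orientation along each one.

Relations (a), (b) and (d) give $\sigma_1\X_1\approx z^{1/2}\X_1$ and
\[
\sigma_2\sigma_1^2\sigma_2\,\X_1\approx\sigma_2\sigma_1\X_2\X_1
\approx\X_1\X_2\X_1\approx\X_1 .
\]
For $l=2k$ they also give
\begin{align*}
\sigma_l\sigma_{l-1}\sigma_{l+1}\sigma_l\,\X_{l+1}\X_{l-1}
&\approx\sigma_l\sigma_{l-1}\X_l\X_{l+1}\X_{l-1}\\
&\approx\X_{l-1}\X_l\X_{l+1}\X_{l-1}\approx\X_{l+1}\X_{l-1}.
\end{align*}
Place these words on top of $b$, and cancel the odd letters $\X_i$ by
\eqref{eq:cap}. We get $P(b\sigma_1)=z^{1/2}P(b)$, and $P(bh)=P(b)$ for the other
generators $h$. The link runs along the two sides of a cap in opposite
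directions. So $\sigma_1$ lowers the writhe by $1$, while the four crossings of
each other generator cancel in pairs. Hence $z^{w/2}P$ is unchanged. Each
generator equals its reverse as a braid, so the reversed relations handle
$b\leftrightarrow hb$.

For stabilization, let $b'$ be the word $b$ on $2n+2$ strands, and let $i=2n+1$.
By (b), (d) and (a),
\[
z^{1/2}\,\X_i\sigma_{2n}\X_i\approx\X_i\sigma_i\sigma_{2n}\X_i
\approx\X_i\X_{2n}\X_i\approx\X_i .
\]
Since $\X_i$ commutes with $b'$, equation \eqref{eq:cap} and Lemma~\ref{lem:0}
give
\begin{align*}
(z+z^{-1})^2P(b'\sigma_{2n})&=P(b'\X_i\sigma_{2n}\X_i)\\
&=z^{-1/2}P(b'\X_i)=z^{-1/2}(z+z^{-1})^2P(b).
\end{align*}
The new crossing is a positive kink, so $z^{w/2}P$ is again unchanged.

Finally, a sequence of moves between two diagrams of $L$ might not match their
given orientations. Let $\ell$ be the sum of the pairwise linking numbers of the
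components. Then $w-2\ell$ does not depend on the orientation, and the moves
preserve $\ell$. So $z^{w/2-\ell}P(D)$ is an invariant of the unoriented link,
and $z^{w/2}P(D)$ is an invariant of $L$.
\end{proof}

\end{document}
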